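\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mb}{\mathbf{B}}
\newcommand{\mr}{\mathbf{R}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vd}{\bm{d}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
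\newcommand{\vz}{\bm{z}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\vpi}{\bm{\pi}}
\newcommand{\vgam}{\bm{\gamma}}
\newcommand{\vrho}{\bm{\rho}}
\newcommand{\vchi}{\bm{\chi}}
\newcommand{\hg}{\widehat{\bm{g}}}
\newcommand{\hp}{\widehat{\bm{p}}}
\newcommand{\Sc}{\operatorname{Sc}}

\title{Min-Cost Flow on Bounded Treewidth Graphs by Local Recentering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dong and Ye: in a graph with $m$ edges, integral data bounded by $M$, and a given tree decomposition of width $\tau$ and size $S$, a min-cost flow can be found in $\Ot(m\sqrt{\tau}\log M+S)$ expected time. Their proof runs a robust interior point method on top of sketching data structures for the primal and dual solutions. Ours needs neither. It takes $\Ot(\sqrt{\tau}\log M)$ steps with the ordinary log barrier. After each step it recenters in $\Ot(m)$ time, by a local search on a tree of approximate Schur complements whose cost is bounded with one potential function. The outside results we use are a Laplacian solver, a static Schur complement sparsifier, and flow rounding.
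\end{abstract}

\tableofcontents

\section{Introduction}

Much of the recent progress on flow problems comes from pairing an interior point method (IPM) with fast linear algebra and data structures~\cite{LS14,BLL21,CKL22}. When the graph has small separators, the natural tool is nested dissection~\cite{LRT79}, which splits the graph recursively and summarizes each piece by a Schur complement on its boundary.

Treewidth measures how well this can be done. A \emph{tree decomposition} of a graph is a tree whose nodes are vertex sets, called bags. The two ends of each edge must share a bag, and the bags containing any given vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one. The \emph{size} is the number of bags plus the sum of their sizes.

Dong, Lee and Ye~\cite{DLY21} solved linear programs of treewidth $\tau$ in $\Ot(m\tau^2)$ time, up to a logarithmic dependence on the accuracy. Gu and Song~\cite{GS22} lowered the factor $\tau^2$ to $\tau^{(\omega+1)/2}$, where $\omega$ is the exponent of matrix multiplication. For flows the linear systems are Laplacian, so dense Schur complements can be replaced by sparse approximations. Dong, Gao, Goranci, Lee, Peng, Sachdeva and Ye~\cite{DGG22} used this to solve planar min-cost flow in nearly linear time. Dong and Ye~\cite{DY23} adapted that algorithm to prove the following theorem, of which we give a new proof.

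\begin{theorem}[Main result; Dong and Ye]\label{thm:main}
Consider a min-cost flow instance on a directed graph $G=(V,E)$ with $m$ edges, whose demands $\vd$, capacities $\vu$ and costs $\vc$ are integers of absolute value at most $M$, where $M\ge2$. If a tree decomposition of $G$ of width $\tau$ and size $S$ is given, then an optimal flow can be computed, or infeasibility reported, in $\Ot(m\sqrt{\tau}\log M+S)$ expected time.
\end{theorem}

Here and below, $\Ot(\cdot)$ hides only powers of $\log m$. As in~\cite{DY23}, arithmetic on real numbers has unit cost. The output of our algorithm is always correct. A single bag containing all $n$ vertices is a tree decomposition, so the theorem includes the $\Ot(m\sqrt n)$ bound of Lee and Sidford~\cite{LS14} for polynomially bounded data.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in~\cite{DY23}. It imports the robust IPM of~\cite{DLY21} and the data structures of~\cite{DGG22}. These represent the primal and dual solutions implicitly and use sketches to find the coordinates that have moved. They are updated on a dyadic schedule and periodically restarted. We use none of this. We cite three static results, stated as Theorems~\ref{thm:solver}, \ref{thm:schur} and~\ref{thm:round}, and prove everything else. The earlier proof also relies on each of these three kinds of tool.

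There are also almost-linear time algorithms for general graphs~\cite{CKL22}, which have since been simplified~\cite{BCK24,KMPS26}. They are faster when $\tau\ge m^{\Omega(1)}$. Their $m^{o(1)}$ overhead is larger than any power of $\log m$, however, so they do not give Theorem~\ref{thm:main} for small $\tau$.

\section{Overview}

We split the edges into $N=O(m/w)$ blocks of at most $w=O(\tau\log m)$ edges. The blocks are the leaves of a balanced binary tree, in which the edges below any node meet the rest of the graph in $O(w)$ vertices.

The textbook IPM requires a certain residual vector to have small $\ell_2$ norm. This lets it increase the path parameter by a factor $1+\Theta(1/\sqrt m)$ per step. We only require a small norm \emph{within each block}, which allows a factor $1+\Theta(1/\sqrt w)$. After such a step the barrier objective is within $O(N)$ of its minimum. It therefore suffices to recenter by operations that take $\Ot(w)$ time and lower the objective by $1/\operatorname{polylog}m$ each. Recentering then costs $\Ot(Nw)=\Ot(m)$, and there are $\Ot(\sqrt w\log M)$ steps.

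To make the operations local, we give each tree node a sparse network of shortcut edges on its boundary, and we let flow rest on these edges. One operation adds a circulation to the shortcuts of two siblings. Another is applied when a node holds too much flow, and moves that flow one level down. Shortcuts are priced slightly above the routes they stand for, so the second operation also lowers the objective and pays for itself. When neither operation applies, every block is centered.

Several ingredients come from earlier work. The tree of approximate Schur complements is that of~\cite{GHP18,DGG22}, and blocks of about $\tau$ edges appear in~\cite{GS22,DY23}. Robust IPMs such as~\cite{DLY21} also measure centrality coordinate by coordinate or block by block. Counting steps by the decrease of the barrier objective is the classical analysis of long-step methods~\cite{Gon91,HRV92}. Coarse models that are trusted only near the current point are familiar from multilevel optimization~\cite{Nash00,GST08}. The choice between improving locally and passing to a sparsifier resembles the min-ratio cycle hierarchies of~\cite{CKL22,KMPS26}. What we add is the recentering procedure of Section~\ref{sec:recenter}, together with the observation that it makes steps of length $1/\sqrt w$ affordable.

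\section{Block-centered interior point method}\label{sec:ipm}

Let $\mb$ be the incidence matrix of $G$, so that $(\mb\vy)_e=y_b-y_a$ for $e=(a,b)$. We want to minimize $\vc^\top\vf$ over the \emph{feasible} flows, those with $\mb^\top\vf=\vd$ and $\vzero\le\vf\le\vu$. A feasible flow is \emph{interior} if $0<f_e<u_e$ for all $e$. Until Section~\ref{sec:main}, we assume that $m\ge2$, that all capacities are positive, and that $G$ has no loops or isolated vertices. For $t>0$, define
\[
\phi_e(x)=-\log x-\log(u_e-x),\qquad \Phi_t(\vf)=t\,\vc^\top\vf+\sum_e\phi_e(f_e),
\]
and let $\ell_e(x)=\sqrt{\phi_e''(x)}=\sqrt{x^{-2}+(u_e-x)^{-2}}$. We write $\ell_e$ for $\ell_e(f_e)$. Clearly $|\phi_e'(x)|\le\ell_e(x)$. Also,
\begin{equation}\label{eq:stable}
\ell_e(x)|\Delta|\le\tfrac12\quad\Longrightarrow\quad 0<x+\Delta<u_e\ \text{ and }\ \tfrac23\,\ell_e(x)\le\ell_e(x+\Delta)\le2\,\ell_e(x),
\end{equation}
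because $x$ and $u_e-x$ both change by a factor in $[\frac12,\frac32]$.

Fix a partition of $E$ into $N$ \emph{blocks} of at most $w$ edges each.

\begin{definition}[Centered pair]
The \emph{residual} at $t$ of an interior flow $\vf$ and potentials $\vy\in\R^V$ is the vector $\vrho$ with
\[
\rho_e=\frac{tc_e+\phi_e'(f_e)-(\mb\vy)_e}{\ell_e}.
\]
The pair $(\vf,\vy)$ is \emph{$\kappa$-centered at $t$} if the restriction $\vrho_H$ to each block $H$ has $\|\vrho_H\|_2\le\kappa$.
\end{definition}

\begin{lemma}\label{lem:ipm}
Let $\delta=1/(25\sqrt w)$.
\begin{enumerate}[(a)]
\item If $(\vf,\vy)$ is $\frac1{20}$-centered at $t$, then $(\vf,(1+\delta)\vy)$ is $\frac1{10}$-centered at $(1+\delta)t$.
\item If $(\vf,\vy)$ is $\frac1{10}$-centered at $t$, then $\Phi_t(\vf')\ge\Phi_t(\vf)-N$ for every interior $\vf'$.
\item If $(\vf,\vy)$ is $\frac1{10}$-centered at $t$, then $\vc^\top\vf\le\vc^\top\vf'+2m/t$ for every feasible $\vf'$.
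\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new residual is $(1+\delta)\rho_e-\delta\phi_e'(f_e)/\ell_e$. Its norm on a block is at most $(1+\delta)/20+\delta\sqrt w\le1/10$.

For the other two parts, put $s_e=tc_e-(\mb\vy)_e$. Since $\vf-\vf'$ is a circulation, we have $t\,\vc^\top(\vf-\vf')=\sum_es_e(f_e-f'_e)$.

(b) Let $\psi_e(x)=s_ex+\phi_e(x)$, so that $\psi_e'(f_e)=\rho_e\ell_e$. If $a=\ell_e|\Delta|$ is at most $\frac12$, then Taylor's theorem and \eqref{eq:stable} give
\[
\psi_e(f_e+\Delta)-\psi_e(f_e)\ge-|\rho_e|a+\tfrac29a^2\ge-\tfrac98\rho_e^2 .
\]
The middle expression is positive at $a=\frac12$, since $|\rho_e|\le\frac1{10}$. By convexity, the left side stays positive for $a>\frac12$. Summing over $e$ gives $\Phi_t(\vf')-\Phi_t(\vf)\ge-\frac98\|\vrho\|_2^2\ge-N$.

(c) We have $s_e=\rho_e\ell_e+\frac1{f_e}-\frac1{u_e-f_e}$ and $|\rho_e|\ell_e\le\frac1{f_e}+\frac1{u_e-f_e}$. Hence $-\frac2{u_e-f_e}\le s_e\le\frac2{f_e}$, which gives $s_e(f_e-f_e')\le2$ for every $f'_e\in[0,u_e]$. Now sum over $e$.
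\end{proof}

\section{Nested dissection on bounded treewidth graphs}

\subsection{Separator tree from an edge ordering}

For $H\subseteq E$, the \emph{boundary} $\partial H$ is the set of vertices incident both to an edge in $H$ and to an edge outside $H$.

\begin{definition}[$w$-separator tree]
A \emph{$w$-separator tree} is a complete binary tree of height $h\ge1$ whose $N=2^h$ leaves, the blocks, partition $E$. Empty blocks are allowed. We identify each node with the union of the blocks below it. We require that each block has at most $w$ edges, that $Nw\le2m$, and that $|\partial H|\le2w$ for every node $H$.
\end{definition}

\begin{theorem}\label{thm:tree}
From a tree decomposition of width $\tau$ and size $S$, we can construct a $w$-separator tree with $w=O(\tau\log m)$, together with all its boundaries, in $O(S+m\log m)$ time.
\end{theorem}

\begin{proof}
We follow the standard argument that pathwidth exceeds treewidth by at most a logarithmic factor (see~\cite{BGHK95}). Root the decomposition, and find the highest bag containing each vertex. Assign each edge to the deeper of the highest bags of its two ends; this bag contains both ends. The \emph{weight} of a bag is the number of edges assigned to its subtree. List the bags in preorder, always visiting a heaviest child last. List the edges $e_1,\dots,e_m$ in the order of their bags.

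Fix $i$, let $X$ be the bag of $e_i$, and let $v\in\partial\{e_1,\dots,e_i\}$ with $v\notin X$. Then $v$ lies in a bag before $X$ and in a bag after $X$. The bags containing $v$ form a subtree that avoids $X$. So this subtree has an edge joining a bag $Y$ before $X$ to a bag $Z$ after $X$. Parents precede children, so $Z$ is a child of $Y$, and $X$ lies in the subtree of an earlier child of $Y$. Thus the path from the root to $X$ leaves $Y$ through a child that is not the last. The weight at least halves each time this happens, so there are at most $\log_2m$ such bags $Y$. Also, at most $m$ vertices have degree two or more. Hence the boundary of every prefix of the list has size at most
\[
w=\min\{m,\ (\tau+1)(1+\lfloor\log_2m\rfloor)\}.
\]

Let $h\ge1$ be least with $2^hw\ge m$, so that $2^hw\le2m$. Cut the list into $2^h$ consecutive blocks of at most $w$ edges. Every node is then an interval of the list, so its boundary is covered by the boundaries of two prefixes. Knowing the first and last edge at each vertex, we find all boundaries in $O(mh)$ time.
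\end{proof}

\subsection{Electrical flows and Schur complements}

A \emph{network} $K$ is a multigraph with oriented edges and resistances $r_e>0$. Its \emph{size} is its number of vertices and edges. We write $\mb$ for the incidence matrix and $\mr$ for the diagonal resistance matrix of the network at hand. Any vector $\vp$ on the edges is a \emph{flow}, and $\mb^\top\vp$, padded with zeros when necessary, is its \emph{demand}. We measure flows $\vp$ and cost vectors $\vg$ in the dual pair of norms
\[
\|\vp\|_K=\Big(\sum_er_ep_e^2\Big)^{1/2},\qquad\|\vg\|_K^*=\Big(\sum_eg_e^2/r_e\Big)^{1/2},
\]
and omit $K$ when it is clear. The \emph{electrical flow} with a given demand is the flow of least norm with that demand. It has the form $\mr^{-1}\mb\vy$.

All our networks have size polynomial in $m$. \emph{With high probability} means with probability at least $1-m^{-C}$, for any constant $C$ we choose. We use two published results.

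\begin{theorem}[{\cite[Theorem 3.2]{KOSZ13}}]\label{thm:solver}
Given a network of size $k$, a demand $\vb$ that sums to zero on each component, and $0<\xi\le\frac12$, one can compute in $\Ot(k\log(1/\xi))$ time a flow $\vq$ with demand exactly $\vb$, and potentials $\vv$, such that with high probability
\[
\|\vq-\vq^*\|\le\xi\|\vq^*\|\quad\text{and}\quad\|\mr^{-1}\mb\vv-\vq^*\|\le\xi\|\vq^*\|,
\]
where $\vq^*$ is the electrical flow with demand $\vb$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.3]{DKP17}}]\label{thm:schur}
Let $J$ be a network of size $k$, let $U$ be a set of its vertices, and let $0<\eps\le\frac12$. For $\vy\in\R^U$, let $\Sc(\vy)$ be the minimum of $(\|\mb\tilde\vy\|_J^*)^2$ over all extensions $\tilde\vy$ of $\vy$ to $J$; this is the quadratic form of the Schur complement onto $U$. With high probability, one can compute in $\Ot(k\eps^{-2})$ time a network $K$ on $U$ with $\Ot(|U|\eps^{-2})$ edges such that
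\[
e^{-\eps}\Sc(\vy)\le(\|\mb\vy\|_K^*)^2\le e^{\eps}\Sc(\vy)\qquad\text{for all }\vy\in\R^U.
\]
\end{theorem}

Both results are published for connected graphs. We apply them to each component, after dropping loops and merging parallel edges. The errors in~\cite{KOSZ13} are bounded in expectation, and Markov's inequality with a polynomially smaller $\xi$ gives the form above.

The next two lemmas put these tools in the form we need. In both, $0<\eps\le\frac12$ and $1/\eps=O(\log m)$. On a network $J$ of size $k$, each procedure takes $\Ot(k)$ time and succeeds with high probability.

\begin{lemma}\label{lem:fit}
There is a procedure $\textsc{Fit}(J,\vgam)$ that takes a cost vector $\vgam$ on $J$ and returns a circulation $\vz$ and potentials $\vpi$ with
\begin{equation}\label{eq:fit}
\ip{\vgam}{\vz}\le-(1-\eps)\|\vz\|^2\quad\text{and}\quad\|\vgam-\mb\vpi\|^*\le(1+\eps)\|\vz\|.
\end{equation}
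Moreover, $\|\vgam-\mb\vpi\|^*\le e^{3\eps}\|\vgam-\mb\vpi'\|^*$ for all potentials $\vpi'$.
\end{lemma}

\begin{proof}
Subtracting a vector of the form $\mb\vy$ from $\vgam$ only shifts $\vpi$. So we may assume that $\vgam$ vanishes on a spanning forest of minimum total resistance. Let $\vx=\mr^{-1}\vgam$, let $\vq^*$ be the electrical flow with the same demand as $\vx$, and let $\vz^*=\vq^*-\vx$. Then $\vgam+\mr\vz^*=\mr\vq^*$ is orthogonal to all circulations.

Let $e$ be an edge outside the forest, and let $\vchi$ be the unit flow around its fundamental cycle. No edge of that cycle has resistance above $r_e$, so
\[
|\gamma_e|=|\ip{\vgam}{\vchi}|=|\ip{\mr\vz^*}{\vchi}|\le\sqrt{kr_e}\,\|\vz^*\|.
\]
Hence $\|\vq^*\|\le\|\vx\|=\|\vgam\|^*\le k\|\vz^*\|$. Apply Theorem~\ref{thm:solver} to the demand of $\vx$ with $\xi=\eps/(4k)$, and return $\vz=\vq-\vx$ and $\vpi=\vv$. Then $\|\vz\|\ge(1-\frac\eps4)\|\vz^*\|$, and
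\[
\|\vgam+\mr\vz-\mb\vpi\|^*=\|\vq-\mr^{-1}\mb\vv\|\le\tfrac\eps2\|\vz^*\|\le\eps\|\vz\|.
\]
Pairing the vector on the left with $\vz$ gives the first inequality in \eqref{eq:fit}, and the triangle inequality gives the second.

Finally, $\ip{\vgam-\mb\vpi'}{\vz}=\ip{\vgam}{\vz}$, so $\|\vgam-\mb\vpi'\|^*\ge(1-\eps)\|\vz\|$. The last claim follows because $\frac{1+\eps}{1-\eps}\le e^{3\eps}$.
\end{proof}

\begin{lemma}\label{lem:sparsify}
There is a procedure $\textsc{Sparsify}(J,U)$ that returns a network $K$ on $U$ with $\Ot(|U|)$ edges, for which the following two procedures are available.
\begin{itemize}
\item $\textsc{Route}(\vp)$ takes a flow $\vp$ in $K$. It returns a flow $\vq$ in $J$ with the same demand and $\|\vq\|_J\le e^{-\eps}\|\vp\|_K$.
\item $\textsc{Extend}(\vy)$ takes $\vy\in\R^U$. It returns an extension $\tilde\vy$ to $J$ with $\|\mb\tilde\vy\|_J^*\le e^{6\eps}\|\mb\vy\|_K^*$.
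\end{itemize}
\end{lemma}

\begin{proof}
Take the network of Theorem~\ref{thm:schur} and multiply its resistances by $e^{5\eps}$. Then
\begin{equation}\label{eq:sandwich}
e^{2\eps}\|\mb\vy\|_K^*\le\sqrt{\Sc(\vy)}\le e^{3\eps}\|\mb\vy\|_K^*\qquad\text{for all }\vy\in\R^U.
\end{equation}

For \textsc{Route}, let $\vb$ be the demand of $\vp$. For all potentials $\vy$ on $J$,
\[
|\ip{\vb}{\vy}|\le\|\vp\|_K\|\mb\vy\|_K^*\le e^{-2\eps}\|\vp\|_K\|\mb\vy\|_J^*.
\]
Taking $\vy$ to be the indicator of a component of $J$ shows that $\vb$ sums to zero on it. So there is an electrical flow $\vq^*=\mr^{-1}\mb\vy^*$ in $J$ with demand $\vb$, and $\|\vq^*\|^2=\ip{\vb}{\vy^*}\le e^{-2\eps}\|\vp\|_K\|\vq^*\|$. Theorem~\ref{thm:solver} with $\xi=\eps$ gives $\vq$ with $\|\vq\|\le e^{\eps}\|\vq^*\|\le e^{-\eps}\|\vp\|_K$.

For \textsc{Extend}, return zero if $U$ is empty. Otherwise pad $\vy$ with zeros to get $\bar\vy$, and compute $\vgam=\mb\bar\vy$ in $J$. Contract $U$ to one vertex and run \textsc{Fit} on $\vgam$. Shift the resulting $\vpi$ so that it is zero on $U$, and return $\tilde\vy=\bar\vy-\vpi$. The last claim of Lemma~\ref{lem:fit} gives $\|\mb\tilde\vy\|_J^*\le e^{3\eps}\sqrt{\Sc(\vy)}$, and \eqref{eq:sandwich} finishes the proof.
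\end{proof}

\section{Recentering}\label{sec:recenter}

\begin{theorem}\label{thm:recenter}
Given a $w$-separator tree and a pair that is $\frac1{10}$-centered at $t$ with respect to its blocks, we can compute a pair that is $\frac1{20}$-centered at $t$ in $\Ot(m)$ expected time.
\end{theorem}

Set $\eps=1/(500h)$. The algorithm keeps a vector $\vf\in\R^E$, and marks each tree node as \emph{open} or \emph{closed}. The children of a closed node are always closed. A closed node $H$ stores a \emph{shortcut network} $K_H$, a cost vector $\vg_H$ on $K_H$, and a \emph{pending flow} $\vp_H$ in $K_H$. We measure progress by
\[
\Psi=\Phi_t(\vf)+\sum_{H\text{ closed}}\Big(\ip{\vg_H}{\vp_H}+\tfrac12\|\vp_H\|^2\Big).
\]

If both children of $H$ are closed, let $J_H$ be the union of their shortcut networks, with common vertices identified and all edges kept. Let $\hg_H$ and $\hp_H$ be the concatenations of their cost vectors and of their pending flows, so that changing $\hp_H$ changes the children's pending flows. The gradient of $\Psi$ with respect to $\hp_H$ is
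\[
\vgam_H=\hg_H+\mr\hp_H .
\]
Nodes change state as follows.
\begin{itemize}
\item \emph{Closing a block $H$.} Let $K_H$ be a copy of the edges of $H$, on the same endpoints, with resistances $8\ell_e^2$ and costs $tc_e+\phi_e'(f_e)$. Set $\vp_H=\vzero$.
\item \emph{Closing an internal node $H$, given potentials $\vpi_H$ on $J_H$.} Store $\vpi_H$. Let $K_H=\textsc{Sparsify}(J_H,\partial H)$, give its edges the costs $\vg_H=\mb\vpi_H$, and set $\vp_H=\vzero$.
\item \emph{Opening $H$}, which is allowed only if $H$ is the root or its parent is open. If $H$ is a block, add $\vp_H$ to $\vf$. Otherwise add $\textsc{Route}(\vp_H)$ to $\hp_H$. Then discard $K_H$, $\vg_H$ and $\vp_H$.
\end{itemize}
Each vertex of $\partial H$ is on the boundary of a child of $H$, so it is a vertex of $J_H$ and the call to \textsc{Sparsify} makes sense. All the networks $K_H$ and $J_H$ have size $\Ot(w)$.

\begin{algorithm}[ht]
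\caption{Recentering by local search}\label{alg:recenter}
\begin{algorithmic}[1]
\Procedure{Recenter}{$\vf,t$}
\State Mark all nodes open
\While{the root is open}
  \State Let $H$ be a deepest open node
  \If{$H$ is a block} close $H$
  \ElsIf{a child $C$ of $H$ has $\|\vp_C\|>\eps$} open $C$\label{line:open}
  \Else
    \State $(\vz,\vpi_H)\gets\textsc{Fit}(J_H,\vgam_H)$
    \If{$\|\vz\|>\eps^2/8$} $\hp_H\gets\hp_H+\frac{\eps^2}{16}\,\vz/\|\vz\|$\label{line:step}
    \Else\ close $H$
    \EndIf
  \EndIf
\EndWhile
\For{each internal node $H$, from the root down}\label{line:dual}
  \State Extend $\vy$ from $\partial H$ to $J_H$ as $\vpi_H+\textsc{Extend}\big((\vy-\vpi_H)|_{\partial H}\big)$
\EndFor
\State Open all nodes, from the root down\label{line:flush}
\State \Return $(\vf,\vy)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The procedure is Algorithm~\ref{alg:recenter}. In the three lemmas below, we assume that all randomized calls succeed. While $H$ is closed, no operation changes the data from which $K_H$ was built. For a block this is the flow $\vf$ on $H$, and for an internal node it is $J_H$, $\hg_H$ and $\hp_H$. We maintain three invariants, which hold trivially at the start.
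\begin{enumerate}[label=(I\arabic*)]
\item We have $0<f_e<u_e$ for all $e$, and the demands of $\vf$ and of all pending flows sum to $\vd$.
\item A closed node $H$ at depth $j$ has $\|\vp_H\|\le(j+1)\eps$. In particular, $\|\vp_H\|\le2h\eps<1$.
\item A closed internal node $H$ has $\|\vgam_H-\mb\vpi_H\|^*\le\eps^2/4$, and each of its children $C$ has $\|\vp_C\|\le\eps$.
\end{enumerate}

\begin{lemma}\label{lem:ops}
The closings in Algorithm~\ref{alg:recenter}, the steps in line~\ref{line:step}, and all allowed openings preserve the invariants. A closing leaves $\Psi$ unchanged. A step lowers $\Psi$ by at least $\eps^4/512$. Opening $H$ increases $\Psi$ by at most
\begin{equation}\label{eq:open}
\tfrac{\eps^2}4\|\vp_H\|-\tfrac\eps2\|\vp_H\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Closing.} The new pending flow is zero, so only (I3) needs checking. An internal node is closed only when the tests in lines~\ref{line:open} and~\ref{line:step} both fail. Then (I3) follows from \eqref{eq:fit}.

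\emph{Step.} We add a circulation $\vz'$ of norm $\eps^2/16$, so (I1) is kept. The children's pending flows had norm at most $\eps$, and now have norm at most $2\eps$, so (I2) is kept. Since $\|\vz\|\ge2\|\vz'\|$, \eqref{eq:fit} gives $\ip{\vgam_H}{\vz'}\le-\frac12\|\vz\|\|\vz'\|\le-\|\vz'\|^2$. The change in $\Psi$ is therefore
\[
\ip{\vgam_H}{\vz'}+\tfrac12\|\vz'\|^2\le-\tfrac12\|\vz'\|^2=-\eps^4/512 .
\]

\emph{Opening a block.} Write $\vp=\vp_H$. By (I2), $\ell_e|p_e|\le\|\vp\|/\sqrt8\le\frac12$ for every $e\in H$. So \eqref{eq:stable} applies, and (I1) is kept. By Taylor's theorem and \eqref{eq:stable},
\[
\Phi_t(\vf+\vp)-\Phi_t(\vf)\le\ip{\vg_H}{\vp}+2\sum_{e\in H}\ell_e^2p_e^2=\ip{\vg_H}{\vp}+\tfrac14\|\vp\|^2 .
\]
The term of $H$ in $\Psi$ disappears, so $\Psi$ changes by at most $-\frac14\|\vp\|^2$. This is at most \eqref{eq:open}.

\emph{Opening an internal node at depth $j$.} Write $\vp=\vp_H$ and $\vq=\textsc{Route}(\vp)$. These flows have the same demand, so (I1) is kept and $\ip{\vg_H}{\vp}=\ip{\mb\vpi_H}{\vq}$. By (I3) and (I2), each child ends with a pending flow of norm at most $\eps+\|\vq\|\le(j+2)\eps$, so (I2) is kept. The change in $\Psi$ is
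\[
\ip{\vgam_H}{\vq}+\tfrac12\|\vq\|^2-\ip{\vg_H}{\vp}-\tfrac12\|\vp\|^2
=\ip{\vgam_H-\mb\vpi_H}{\vq}+\tfrac12\big(\|\vq\|^2-\|\vp\|^2\big).
\]
This is at most \eqref{eq:open}, by (I3) and because $\|\vq\|^2\le e^{-2\eps}\|\vp\|^2\le(1-\eps)\|\vp\|^2$.

Finally, steps and openings change only pending flows of children of open nodes, so they preserve (I3).
\end{proof}

\begin{lemma}\label{lem:count}
The while loop ends after $O(Nh^4)$ iterations.
\end{lemma}

\begin{proof}
Let $\vf^0$ be the input flow, so that initially $\Psi=\Phi_t(\vf^0)$. After any iteration, imagine opening all closed nodes from the top down. There are fewer than $2N$ of them. By \eqref{eq:open} and (I2), each opening raises $\Psi$ by at most $1$. At the end no pending flow remains, so by (I1) we hold an interior flow $\vf'$, and the value of $\Psi$ is $\Phi_t(\vf')$. By Lemma~\ref{lem:ipm}(b), this is at least $\Phi_t(\vf^0)-N$. Hence $\Psi\ge\Phi_t(\vf^0)-3N$ throughout the loop.

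An opening in line~\ref{line:open} has $\|\vp_C\|>\eps$, so by \eqref{eq:open} it lowers $\Psi$ by at least $\eps^3/4$. A step lowers $\Psi$ by at least $\eps^4/512$, and a closing does not change it. So there are $O(N/\eps^4)=O(Nh^4)$ openings and steps. The number of closings exceeds the number of openings by at most $2N$.
\end{proof}

\begin{lemma}\label{lem:centered}
The output $(\vf,\vy)$ is $\frac1{20}$-centered at $t$.
\end{lemma}

\begin{proof}
We first check that the loop in line~\ref{line:dual} defines $\vy$ consistently. When it reaches $H$, the vertices of $\partial H$ have been assigned, because they belong to the parent's network (or $H$ is the root and $\partial H=\emptyset$). Any other vertex of $J_H$ has all its edges in $H$. It is therefore on the boundary of no node that contains $H$ or is disjoint from $H$, and it has not been assigned. Every vertex of $G$ is eventually assigned, since it belongs to the shortcut network of some block.

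Consider the state just before line~\ref{line:flush}, when all nodes are closed, and put $a_H=\|\vg_H-\mb\vy\|_{K_H}^*$. The root has no shortcut edges, so $a_{\mathrm{root}}=0$. For an internal node $H$ we have $a_H=\|\mb(\vy-\vpi_H)\|_{K_H}^*$. By (I3) and the guarantee of \textsc{Extend}, each child $C$ satisfies
\begin{align*}
a_C\le\|\hg_H-\mb\vy\|_{J_H}^*
&\le\|\vgam_H-\mb\vpi_H\|_{J_H}^*+\|\hp_H\|_{J_H}+\|\mb(\vy-\vpi_H)\|_{J_H}^*\\
&\le\tfrac{\eps^2}4+\sqrt2\,\eps+e^{6\eps}a_H\ \le\ 2\eps+e^{6\eps}a_H .
\end{align*}
So every block $H$ has $a_H\le2h\eps\,e^{6h\eps}\le3h\eps$. By the choice of costs and resistances in a block, $\|\vrho_H\|_2=\sqrt8\,a_H\le9h\eps$.

Line~\ref{line:flush} leaves an interior flow, by (I1). On each block $H$ it changes $\vf$ by a vector $\vp$ with $\|\vp\|\le2h\eps$, by (I2), and so $(\sum_{e\in H}\ell_e^2p_e^2)^{1/2}\le h\eps$. By \eqref{eq:stable}, $\phi_e'(f_e)$ changes by at most $4\ell_e^2|p_e|$, and the new value of $\ell_e$ is at least $\frac23$ of the old one. The new residual therefore has $|\rho_e'|\le\frac32(|\rho_e|+4\ell_e|p_e|)$, and
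\[
\|\vrho'_H\|_2\le\tfrac32(9+4)h\eps<\tfrac1{20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recenter}]
Keep the open nodes on a stack, with the deepest on top. Each iteration of the while loop, and the processing of each node afterwards, handles networks of size $\Ot(w)$ and takes $\Ot(w)$ time. By Lemmas~\ref{lem:count} and~\ref{lem:centered}, if all randomized calls succeed, then there are $O(Nh^4)$ such calls and we obtain the required pair in $\Ot(Nw)=\Ot(m)$ time.

Each call uses fresh randomness, so it succeeds with high probability whatever happened before it. By a union bound, a run succeeds with probability at least $\frac12$. We abort a run that exceeds the time bound or attempts an undefined operation. Otherwise we check in $O(m)$ time that its output is an interior flow and is $\frac1{20}$-centered. We repeat from the same input until this check passes.
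\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The last tool is flow rounding, which cancels cycles of fractional edges using dynamic trees.

\begin{theorem}[\cite{KP15}]\label{thm:round}
If the demands and capacities are integers, then any feasible flow can be converted deterministically, in $\Ot(m)$ time, into an integral feasible flow of no greater cost.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Saturate the loops of negative cost. Then delete all loops, all edges of capacity zero, and all isolated vertices. The instance is infeasible if a deleted vertex has nonzero demand or if the demands do not sum to zero. It is trivial if fewer than two edges remain.

We next make $\vu/2$ feasible. Let $\vb=\vd-\mb^\top\vu/2$, a half-integral vector that sums to zero. If $\vb\ne\vzero$, add a new vertex $o$ of demand zero, and put it in every bag. For each $v$ with $b_v\ne0$, add the edge $(o,v)$ if $b_v>0$ and the edge $(v,o)$ if $b_v<0$. Give it capacity $2|b_v|$ and cost $2mM^2+1$. Filling every edge to half its capacity is now feasible.

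The original edges contribute at most $mM^2$ in absolute value to the cost of any feasible flow. So an optimal integral flow of the new instance avoids the new edges exactly when the original instance is feasible, and in that case it solves the original instance. The parameters $m$, $\tau$ and $S$ have grown by at most a constant factor, and the data are bounded by a polynomial in $mM$. It therefore suffices to solve the new instance, for which we reuse the same letters.

Build a $w$-separator tree by Theorem~\ref{thm:tree}. Start from $\vf=\vu/2$, $\vy=\vzero$ and $t=1/(20mM^2)$. Here $\phi_e'(f_e)=0$ and $\ell_e\ge1/M$, so $|\rho_e|\le tM^2=1/(20m)$ and the pair is $\frac1{20}$-centered. While $t\le2m$, multiply $t$ and $\vy$ by $1+\delta$, and then recenter using Theorem~\ref{thm:recenter}. By Lemma~\ref{lem:ipm}(a), that theorem applies in every round.

When $t>2m$, Lemma~\ref{lem:ipm}(c) shows that the cost of $\vf$ exceeds the optimum by less than $1$. Theorem~\ref{thm:round} turns $\vf$ into an integral flow of no greater cost. The optimum is an integer, again by Theorem~\ref{thm:round}, so this flow is optimal.

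There are $O(\delta^{-1}\log(mM))=\Ot(\sqrt\tau\log M)$ rounds, each taking $\Ot(m)$ expected time. Adding the time to build the tree and to round gives $\Ot(m\sqrt\tau\log M+S)$.
\end{proof}

\end{document}
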